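\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sol}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}

\title[The number of solutions of the logarithmic Minkowski problem]{On the number of solutions of the discrete logarithmic Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: 52A40, 52B11.\\
\emph{Key Words}: Polytope, cone-volume measure, logarithmic Minkowski problem, essential subspace, algebraic curve.}

\begin{document}

\begin{abstract}
Baumbach, Chen and Henk conjectured that only finitely many polytopes have a given cone-volume measure, unless the measure is concentrated on two complementary subspaces. This conjecture is proved in the plane and disproved in every dimension $n\geq3$. For polygons with $N$ sides, the largest finite number of solutions is shown to lie between $2^{N-3}$ and $2^{N-1}$.
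\end{abstract}

\maketitle

\section{Introduction}

We work in Euclidean space $\R^n$, $n\geq2$. By a \emph{polytope} we mean the convex hull of finitely many points, assumed to have non-empty interior. Let $P$ be a polytope containing the origin in its interior. If its facets $F_0,\ldots,F_{N-1}$ have outer unit normals $u_0,\ldots,u_{N-1}$ and support numbers $h_0,\ldots,h_{N-1}$, then the \emph{cone-volume measure} of $P$ is the measure
$$
V_P=\frac1n\sum_{i=0}^{N-1}h_i|F_i|\,\delta_{u_i}
$$
on the unit sphere $S^{n-1}$, where $|F_i|$ is the $(n-1)$-dimensional volume of $F_i$. The discrete logarithmic Minkowski problem is the equation $V_P=\mu$ for a given measure
\begin{equation}\label{mu}
\mu=\sum_{i=0}^{N-1}\gamma_i\delta_{u_i}.
\end{equation}
Throughout the paper, the $\gamma_i$ are positive, and the $u_i$ are distinct unit vectors that do not lie in a closed hemisphere. We write $\Sol(\mu)$ for the set of polytopes $P$ that contain the origin in their interior and satisfy $V_P=\mu$. Identifying $P$ with $(h_0,\ldots,h_{N-1})$ makes $\Sol(\mu)$ a semialgebraic subset of $\R^N$ (see \cite{BCH}).

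The existence of solutions has been studied by, e.g., Stancu \cite{ST1}, B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ2}, Zhu \cite{Z}, B\"or\"oczky, Heged\H{u}s and Zhu \cite{BHZ}, and Chen, Li and Zhu \cite{CLZ}. Uniqueness among origin-symmetric or centered bodies is tied to the logarithmic Brunn--Minkowski inequality, for which see \cite{BLYZ1} and the recent proofs in \cite{OAI,LSX}. If the position of the origin is not restricted, then uniqueness fails \cite{CLZ}, and one asks how large $\Sol(\mu)$ can be. In the plane, where the solutions are self-similar shapes of a crystalline curvature flow, this question goes back to Stancu \cite{ST2} (see \cite{BCH} for corrections concerning non-symmetric data).

There is an obvious source of infinitely many solutions. The measure $\mu$ is called \emph{reducible} if its support lies in the union of two complementary proper subspaces, and \emph{irreducible} otherwise. If $\mu$ is reducible, then any solution is a direct sum of two polytopes, and one summand can be enlarged at the expense of the other. In $\R^2$ this happens exactly when the $u_i$ are the normals of a parallelogram. Baumbach, Chen and Henk \cite{BCH} conjectured that there is no other source.\\

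\textbf{Finiteness conjecture:} If $\mu$ is irreducible, then $\Sol(\mu)$ is finite.\\

They showed that this is equivalent to an earlier conjecture of Baumbach and Henk \cite[Conjecture 5.2]{BH}, which says that a non-empty $\Sol(\mu)$ has dimension $k-1$ if the support of $\mu$ has $k$ irreducible components. The case of quadrilaterals follows from the work of Liu, Lu, Sun and Xiong \cite{LLSX}.

\begin{theorem}[Liu, Lu, Sun, Xiong]\label{theoA}
If $n=2$, $N=4$ and $\mu$ is irreducible, then $\Sol(\mu)$ has at most three elements.
\end{theorem}

To our knowledge, the strongest general results are those of \cite{BCH}.

\begin{theorem}[Baumbach, Chen, Henk]\label{theoB}
For a fixed irreducible support, $\Sol(\mu)$ is finite for Lebesgue almost every $(\gamma_0,\ldots,\gamma_{N-1})$. If $n=2$, then $\dim\Sol(\mu)\leq1$ for every $\mu$.
\end{theorem}

We decide the finiteness conjecture in every dimension.

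\begin{theorem}\label{plane}
If $\mu$ is an irreducible measure on $S^1$ with $N$ atoms, then $\Sol(\mu)$ has at most $2^{N-1}$ elements.
\end{theorem}

\begin{theorem}\label{space}
For every $n\geq3$ there is an irreducible discrete measure $\mu$ on $S^{n-1}$ such that $\Sol(\mu)$ is unbounded and $\dim\Sol(\mu)\geq\lfloor n/3\rfloor$. For $n=3$, one can take $\mu$ with eight atoms.
\end{theorem}

Thus the finiteness conjecture and the conjecture of Baumbach and Henk are true for $n=2$ and false for all $n\geq3$. In the plane, Theorem~\ref{plane} removes the exceptional set from Theorem~\ref{theoB}. It also improves the bound $2\cdot3^{N-1}$ that is given in \cite{BCH} outside this set. The new bound is optimal up to a factor of four.

\begin{theorem}\label{many}
For every $N\geq3$ there is an irreducible measure $\mu$ on $S^1$ with $N$ atoms such that $\Sol(\mu)$ has at least $2^{N-3}$ elements.
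\end{theorem}

The proof of Theorem~\ref{plane} rests on the idea by which B\"or\"oczky, Heged\H{u}s and Zhu proved their existence theorem. They call a non-zero proper subspace \emph{essential} if it is positively spanned by the $u_i$ that it contains. Given a degenerating sequence of polytopes, they sort the support numbers by their rates of growth. The relation $\sum_i\gamma_iu_i/h_i=0$ then forces the normals with the smallest support numbers to span an essential subspace \cite[Section 4]{BHZ}. A curve of solutions might be bounded, in which case no polygon along it degenerates. Its complexification, however, always has points at infinity. We show that an essential subspace appears at each of these points, although convexity is no longer available, and then we add up the rates of growth over all of them.

Complex solutions were already used in \cite{BCH} to obtain the bound $\dim\Sol(\mu)\leq1$. Our count of zeros and poles is also close to the analysis of singularity patterns of discrete integrable systems, see Grammaticos, Ramani and Papageorgiou \cite{GRP} and Halburd \cite{HAL}.

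Theorem~\ref{plane} is proved in Sections~\ref{secsystem} and \ref{secplane}, Theorem~\ref{space} in Section~\ref{secspace}, and Theorem~\ref{many} in Section~\ref{secmany}.

\section{Preliminaries}\label{secprel}

Here we fix the notation for polygons and recall three facts from algebraic geometry. For background on convex bodies, see Schneider \cite{SCH}.

We write $x\cdot y$ for the inner product of $\R^n$ and for its bilinear extension to $\C^n$. The $k$-dimensional volume is denoted by $V_k$, and $s_+=\max\{s,0\}$.

If $n=2$, we number $u_0,\ldots,u_{N-1}$ counterclockwise and read the indices modulo $N$. The angle from $u_i$ to $u_{i+1}$ lies in $(0,\pi)$, so these two vectors are linearly independent. Let $v_i$ be the image of $u_i$ under the counterclockwise rotation by $\pi/2$. Then
$$
v_i\cdot u_k=\det(u_i,u_k)=-v_k\cdot u_i.
$$
The complex lines $\C v_i$ and $\C v_k$ meet only at the origin, unless $u_k=\pm u_i$.

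For $h=(h_0,\ldots,h_{N-1})\in\C^N$, we define the \emph{vertices} $p_i\in\C^2$ and the \emph{side lengths} $\ell_i\in\C$ by
\begin{equation}\label{vertices}
p_i\cdot u_i=h_i,\qquad p_i\cdot u_{i+1}=h_{i+1},\qquad p_i-p_{i-1}=\ell_iv_i.
\end{equation}
They depend linearly on $h$. Summing the last equation over $i$ and rotating gives
\begin{equation}\label{closing}
\sum_{i=0}^{N-1}\ell_iu_i=0.
\end{equation}
A real vector $h$ consists of the support numbers of a convex polygon whose outer unit normals are exactly $u_0,\ldots,u_{N-1}$ if and only if all $\ell_i$ are positive. In that case, the $p_i$ and $\ell_i$ are the vertices and the side lengths of this polygon.

For a non-zero meromorphic function $f$, we write $\ord_\zeta f$ for its order at $\zeta$, which is positive at zeros and negative at poles. We use the following standard facts.

(A) If $h^0$ is a non-isolated point of an algebraic set $X\subset\C^N$, then $X$ contains an irreducible algebraic curve through $h^0$. The normalization of the projective closure of this curve is a compact connected Riemann surface. The coordinates are meromorphic functions on it, they are not all constant, and they take the value $h^0$ at some point.

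(B) On a compact connected Riemann surface, $\sum_\zeta\ord_\zeta f=0$ for every non-zero meromorphic function $f$. If $f$ is not constant, then it has a zero and a pole.

(C) A system of $N$ equations of degree at most two has at most $2^N$ isolated solutions in $\C^N$, whether or not it has other solutions. This is a form of B\'ezout's theorem, see \cite[Example 12.3.1]{FUL}.

\section{An algebraic system related to the planar problem}\label{secsystem}

Let $n=2$, and let $X(\mu)$ be the set of all $h\in\C^N$ satisfying
\begin{equation}\label{system}
h_i\ell_i=2\gamma_i,\qquad i=0,\ldots,N-1.
\end{equation}
By Section~\ref{secprel}, $\Sol(\mu)$ is the set of points of $X(\mu)$ with positive real coordinates.

A \emph{curve of solutions} will mean a compact connected Riemann surface $\Sigma$ together with meromorphic functions $h_0,\ldots,h_{N-1}$ on $\Sigma$ that satisfy \eqref{system} and are not all constant. The vertices and the side lengths are then meromorphic as well, and $\ord_\zeta\ell_i=-\ord_\zeta h_i$ for all $\zeta\in\Sigma$.

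We call $\zeta\in\Sigma$ a \emph{point at infinity} if some $h_i$ has a pole at $\zeta$. The largest order of such a pole is denoted by $d(\zeta)$. By \eqref{vertices}, it is also the largest order of a pole of a vertex at $\zeta$. At any other point of $\Sigma$, all $h_i$ and $\ell_i$ are holomorphic, and hence non-zero.

The goal of this section is to find the orders of all $h_i$ at a point at infinity. We first note that long sides pass close to the origin.

\begin{lemma}\label{long}
Let $t$ be a local coordinate vanishing at $\zeta\in\Sigma$, and let $r$ be a positive integer. Suppose that the limits
$$
q_{k-1}=\lim_{t\to0}t^rp_{k-1}\qquad\text{and}\qquad q_k=\lim_{t\to0}t^rp_k
$$
exist in $\C^2$ and are different. Then $\ord_\zeta h_k=r$, and $q_{k-1},q_k\in\C v_k$.
\end{lemma}

\begin{proof}
Since $t^r\ell_kv_k\to q_k-q_{k-1}\neq0$, we have $\ord_\zeta\ell_k=-r$, and so $\ord_\zeta h_k=r$. It follows that $q_{k-1}\cdot u_k=q_k\cdot u_k=\lim t^rh_k=0$.
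\end{proof}

The next lemma is the complex counterpart of the construction of essential subspaces in \cite{BHZ}.

\begin{lemma}\label{places}
Let $\zeta$ be a point at infinity of a curve of solutions, and let $d=d(\zeta)$. Then there are $i,j$ such that
$$
u_j=-u_i\qquad\text{and}\qquad\ord_\zeta h_i=\ord_\zeta h_j=d.
$$
The other indices form two non-empty sets $I$ and $J$, corresponding to the two open half circles bounded by $u_i$ and $u_j$. These sets can be named so that $\ord_\zeta h_k=-d$ for all $k\in I$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\ord_\zeta h_k=-d$ for all $k\in J$.
\item[(b)] $\ord_\zeta h_k=0$ for all $k\in J$, and $\gamma_i+\gamma_j=\sum_{k\in I}\gamma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a local coordinate vanishing at $\zeta$, and put $q_k=\lim_{t\to0}t^dp_k$. At least one $q_k$ is non-zero.

We first show that the $q_k$ are not all equal. Suppose that all of them equal $q\neq0$. Then $t^dh_k\to q\cdot u_k$ for each $k$. By \eqref{closing} and \eqref{system},
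$$
\sum_{k:\;q\cdot u_k\neq0}\gamma_k\frac{q\cdot u_k}{t^dh_k}=0.
$$
This sum is non-empty, and its $k$th term tends to $\gamma_k>0$, which is a contradiction.

Hence there are $i<j<i+N$ with
$$
q_{i-1}\neq q_i=\ldots=q_{j-1}\neq q_j\qquad\text{and}\qquad q_i\neq0.
$$
By Lemma~\ref{long}, $\ord_\zeta h_i=\ord_\zeta h_j=d$ and $q_i\in\C v_i\cap\C v_j$. Therefore $u_j=-u_i$, and $q_i=\alpha v_i$ for some $\alpha\neq0$. Let
$$
I=\{i+1,\ldots,j-1\},\qquad J=\{j+1,\ldots,i+N-1\}.
$$
Both sets are non-empty, because consecutive normals are independent. For $k\in I$,
\begin{equation}\label{sideI}
t^dh_k\to\alpha\,v_i\cdot u_k\neq0,
\end{equation}
and so $\ord_\zeta h_k=-d$.

The width $h_i+h_j$ equals both $u_i\cdot(p_i-p_{j-1})$ and $u_i\cdot(p_{i+N-1}-p_j)$. Writing these differences of vertices as sums of sides, we obtain
\begin{equation}\label{width}
h_i+h_j=2\sum_{k\in I}\gamma_k\frac{v_i\cdot u_k}{h_k}=-2\sum_{k\in J}\gamma_k\frac{v_i\cdot u_k}{h_k}.
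\end{equation}
We distinguish two cases according to the behavior of the chain $p_j,\ldots,p_{i+N-1}$.

\emph{Case 1: some vertex of the chain has a pole at $\zeta$.} Let $r\leq d$ be the largest order of such a pole, and put $q'_k=\lim t^rp_k$ for $j\leq k\leq i+N-1$. Since $h_i$ and $h_j$ vanish at $\zeta$, the end points $q'_j$ and $q'_{i+N-1}$ lie in $\C v_i$.

We claim that the $q'_k$ are all equal. Otherwise $q'_{k-1}\neq q'_k$ for some $k\in J$. One of these two points, say $q'$, is non-zero, and $q'\in\C v_k$ by Lemma~\ref{long}. Follow the chain from this point, moving away from the side $k$. If the value of the limit never changes, then $q'\in\C v_i$. If it first changes along a side $l\in J$, then $l\neq k$ and $q'\in\C v_l$ by Lemma~\ref{long}. Both alternatives are impossible, since the normals indexed by $J$ lie in an open half circle bounded by $\pm u_i$. This proves the claim.

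The common value of the $q'_k$ is $\beta v_i$, where $\beta\neq0$ by the choice of $r$. Thus $t^rh_k\to\beta\,v_i\cdot u_k\neq0$ for $k\in J$, and \eqref{width} gives
$$
t^{-r}(h_i+h_j)\to-\frac2\beta\sum_{k\in J}\gamma_k\neq0.
$$
As $h_i$ and $h_j$ vanish to order $d$, this forces $r=d$. Hence (a) holds.

\emph{Case 2: all vertices of the chain are holomorphic at $\zeta$.} Then $h_k$ and $\ell_k$ are holomorphic at $\zeta$ for $k\in J$, and so $\ord_\zeta h_k=0$. Moreover, $q_{i-1}=q_j=0$. Since $v_j=-v_i$, both $t^d\ell_i$ and $t^d\ell_j$ tend to $\alpha$. By \eqref{system},
$$
t^{-d}(h_i+h_j)\to\frac2\alpha(\gamma_i+\gamma_j).
$$
By \eqref{sideI} and \eqref{width}, the same limit equals $\frac2\alpha\sum_{k\in I}\gamma_k$. Hence (b) holds.
\end{proof}

\section{Finiteness of the set of solutions in the plane}\label{secplane}

We now combine the information from all points at infinity. The idea is that at each of them only two support numbers vanish, while those of a whole half circle have poles of the same order. Zeros and poles have to balance, and this leaves room only for parallelograms and hexagons.

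\begin{lemma}\label{reduction}
Suppose that $\mu$ is an irreducible measure on $S^1$ that admits a curve of solutions. Then $N=6$, $u_{k+3}=-u_k$ for all $k$, and none of the $h_k$ is constant. Moreover, alternative {\rm(b)} of Lemma~\ref{places} holds at every point at infinity.
\end{lemma}

\begin{proof}
If $h_k$ is not constant, then it has a pole. By Lemma~\ref{places}, $h_{k+1}$ has a pole or a zero at the same point, so it is not constant either. Hence none of the $h_k$ is constant. In particular, each $h_k$ has a zero, and Lemma~\ref{places} shows that $-u_k$ lies in the support of $\mu$. Thus $N=2s$ and $u_{k+s}=-u_k$. Since $\mu$ is irreducible, $s\geq3$.

At every point at infinity, the sets $I$ and $J$ have $s-1$ elements each. The order of $h_0h_1\cdots h_{N-1}$ at such a point $\zeta$ is therefore
$$
(4-2s)\,d(\zeta)<0\quad\text{in case (a)},\qquad\qquad(3-s)\,d(\zeta)\leq0\quad\text{in case (b)}.
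$$
At all other points the order is zero. There is at least one point at infinity, and the orders add up to zero by (B). Hence $s=3$, and case (a) does not occur.
\end{proof}

For hexagons, \eqref{system} turns out to be an integrable recursion of the type studied by Quispel, Roberts and Thompson \cite{QRT}. The function $E_k$ in the next proof is the usual first integral of such a recursion.

\begin{lemma}\label{hexagon}
If $\mu$ is an irreducible measure on $S^1$, then no curve of solutions passes through a point of $\R^N$.
\end{lemma}

\begin{proof}
Consider a curve of solutions. By Lemma~\ref{reduction}, $N=6$ and $u_{k+3}=-u_k$. Since $u_1$ is a positive combination of $u_0$ and $u_2$, there are $c_k>0$ such that the vectors $w_k=c_ku_k$ satisfy $w_{k+3}=-w_k$ and $w_{k-1}+w_{k+1}=w_k$ for all $k$. The number $D=\det(w_k,w_{k+1})>0$ does not depend on $k$. Put $x_k=c_kh_k$ and $g_k=2D\gamma_k$. Taking the inner product of $p_k-p_{k-1}=\ell_kv_k$ with $w_{k+1}=w_k-w_{k-1}$ gives $D\ell_k/c_k=x_{k+1}-x_k+x_{k-1}$. So \eqref{system} becomes
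\begin{equation}\label{hex}
x_k(x_{k-1}+x_{k+1}-x_k)=g_k.
\end{equation}

We say that a point at infinity $\zeta$ has \emph{type $k$} if $I=\{k,k+1\}$. At such a point, $x_k$ and $x_{k+1}$ have poles of order $d(\zeta)$, the functions $x_{k-1}$ and $x_{k+2}$ have zeros of order $d(\zeta)$, and $x_{k+3}$ and $x_{k+4}$ are finite and non-zero.

We claim that all six types occur. Let $m_k$ be the sum of $d(\zeta)$ over the points of type $k$. Applying (B) to $x_{k+1}$, we get
\begin{equation}\label{recurrence}
m_{k-1}+m_{k+2}=m_k+m_{k+1}.
\end{equation}
Thus $m_{k+2}-m_k$ does not depend on $k$, and by periodicity $m_{k+2}=m_k$. If the claim fails, we may therefore shift the indices so that the types that occur are exactly $0$, $2$ and $4$. Then $x_5x_0$ and $x_1x_2$ have no poles, so they are constant. By \eqref{hex}, the functions $x_0(x_1-x_0)$ and $x_1(x_0-x_1)$ are constant, and so is their sum $-(x_1-x_0)^2$. Hence $x_1-x_0$ is constant. As $x_0$ is not constant, it follows that $x_1=x_0$. But at a point of type $2$, the function $x_1$ vanishes and $x_0$ does not. This contradiction proves the claim.

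By the claim and Lemma~\ref{places}(b), the numbers $g_k$ also satisfy \eqref{recurrence}. Therefore $g_{k+2}=g_k$ for all $k$. Let
$$
E_k=x_kx_{k+1}(x_k-x_{k+1})+g_kx_{k+1}-g_{k+1}x_k.
$$
Substituting \eqref{hex} either for $g_k$ or for $g_{k+1}$ gives the two expressions
$$
E_k=x_{k-1}x_kx_{k+1}-g_{k+1}x_k=g_kx_{k+1}-x_kx_{k+1}x_{k+2}.
$$
Comparing the first expression for $E_{k+1}$ with the second one for $E_k$, we see that $E_{k+1}=-E_k$.

Let $\zeta$ be a point of type $k$, and write $x=x_{k+3}(\zeta)$ and $y=x_{k+4}(\zeta)$. Since $x_{k+2}$ and $x_{k+5}$ vanish at $\zeta$, \eqref{hex} yields
$$
x(y-x)=g_{k+3}\qquad\text{and}\qquad y(x-y)=g_{k+4}.
$$
Hence $(y-x)^2=-g_{k+3}-g_{k+4}<0$, and $x=g_{k+3}/(y-x)$ is a non-zero purely imaginary number. So is $E_{k+2}(\zeta)=g_{k+2}\,x$.

It follows that $E_0$ takes a finite non-real value at every point at infinity. It is holomorphic elsewhere, so it is a non-real constant. Since $E_0$ is a real polynomial in $h_0$ and $h_1$, the curve contains no point of $\R^N$.
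\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
By (A) and Lemma~\ref{hexagon}, every real point of $X(\mu)$ is isolated in $X(\mu)$. By (C), there are at most $2^N$ real points. The system \eqref{system} is invariant under $h\mapsto-h$, so at most $2^{N-1}$ of them have positive coordinates.
\end{proof}

\section{Infinite families of solutions in higher dimensions}\label{secspace}

The plan of this section is as follows. We construct polytopes $K(p,q)\subset\R^3$ with fixed normals, all of whose cone volumes are linear combinations of the two quantities $pq$ and $p+q-1$. Along a hyperbola on which these quantities are proportional, the cone-volume measure changes only by a scalar factor, which can be removed by a dilation. In higher dimensions, we take a product of such polytopes and make it irreducible by one more cut.

Let
$$
a=\frac{7+\sqrt{17}}8\in\Big(1,\frac32\Big),\qquad\theta=\frac a{2-a},\qquad f(z)=(-1-\theta z)_+.
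$$

\begin{lemma}\label{constants}
We have
$$
f(2)=0,\qquad f(-a)^2=a(a+2),\qquad\int_{-a}^2f(z)\,dz=\int_{-a}^2z\,dz=\frac{4-a^2}2.
$$
\end{lemma}

\begin{proof}
The first equation is clear. Next, $\theta a-1=(a+2)(a-1)/(2-a)>0$. So the second equation says that $(a+2)(a-1)^2=a(2-a)^2$. This reduces to $4a^2-7a+2=0$, which holds by the choice of $a$. Finally, the integral of $f$ equals $f(-a)^2/(2\theta)=(a+2)(2-a)/2$.
\end{proof}

For $p,q>3$, put $\rho=p+q-1$, and let $K(p,q)$ be the set of all $(x,y,z)\in\R^3$ with
\begin{equation}\label{K}
|x|\leq p-1+\frac z2,\qquad|y|\leq q-1+\frac z2,\qquad|x+y|\leq\rho+(1+\theta)z,\qquad-a\leq z\leq2.
\end{equation}
This polytope contains the origin in its interior.

\begin{lemma}\label{cones}
The polytope $K(p,q)$ has eight facets. Their outer normals and cone volumes are as follows.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\text{outer normal}&\text{cone volume}\\ \hline
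(\pm2,0,-1),\ (0,\pm2,-1)&\frac23(a+2)(pq-\rho)\\
(1,1,-1-\theta),\ (-1,-1,-1-\theta)&\frac16(4-a^2)\rho\\
(0,0,1)&\frac83\,pq\\
(0,0,-1)&\frac23\,a\big(2pq-(a+2)\rho\big)
\end{array}
$$
\end{lemma}

\begin{proof}
At height $z\in[-a,2]$, the first two conditions in \eqref{K} define a rectangle with sides $2p-2+z$ and $2q-2+z$. The maximum of $x+y$ on this rectangle is $p+q-2+z$, and subtracting $\rho+(1+\theta)z$ from it leaves $-1-\theta z$. Both sides of the rectangle are longer than $5/2$, while $f(z)\leq f(-a)<a+1<5/2$. So the third condition removes from two opposite corners two disjoint isosceles right triangles with legs $f(z)$, and a part of each side remains. In particular, all eight planes carry facets. The area of the section at height $z$ is
$$
(2p-2+z)(2q-2+z)-f(z)^2=4pq+2(z-2)\rho+\big[z(z-2)-f(z)^2\big].
$$
By Lemma~\ref{constants}, the term in square brackets vanishes at $z=2$ and at $z=-a$. This gives the last two rows of the table.

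If a facet lies in a plane $\pm x+\alpha y+\beta z=c$ with $c>0$, then its cone volume is $c/3$ times the area of its projection to the $(y,z)$-plane. By Lemma~\ref{constants}, each of the facets with normals $(\pm2,0,-1)$ thus has cone volume
$$
\frac{p-1}3\int_{-a}^2\big(2q-2+z-f(z)\big)\,dz=\frac23(a+2)(p-1)(q-1)=\frac23(a+2)(pq-\rho).
$$
The same computation applies to $(0,\pm2,-1)$. Each of the two remaining facets has cone volume $\frac\rho3\int_{-a}^2f(z)\,dz=\frac16(4-a^2)\rho$.
\end{proof}

From now on, let
\begin{equation}\label{hyperbola}
p>3,\qquad q=3+\frac6{p-3}.
\end{equation}
Then $pq=3\rho$, so each cone volume of $K(p,q)$ is a positive constant times $\rho$. Here and below, a constant is a number that does not depend on the parameters of the family.

\begin{proof}[Proof of Theorem~\ref{space}]
To check irreducibility, we use the following remark. If a set of non-zero vectors lies in the union of two complementary subspaces, then each of its minimal linearly dependent subsets lies in one of them.

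\emph{The case $n=3$.} By Lemma~\ref{cones} and \eqref{hyperbola}, the polytopes $\rho^{-1/3}K(p,q)$, $p>3$, all have the same cone-volume measure $\mu$. They are distinct, because $p$ can be recovered from the ratio of the support numbers in the directions $(2,0,-1)$ and $(0,0,1)$. So the semialgebraic set $\Sol(\mu)$ is infinite, and its dimension is at least one. It is unbounded, since $\rho^{-1/3}p\to\infty$ as $p\to\infty$.

Suppose that the support of $\mu$ lies in the union of two complementary subspaces, and let $\xi$ be the one containing $(0,0,1)$. The triples
$$
\{(0,0,1),(2,0,-1),(-2,0,-1)\}\qquad\text{and}\qquad\{(0,0,1),(0,2,-1),(0,-2,-1)\}
$$
are minimal dependent sets, so they lie in $\xi$. Hence $\xi=\R^3$, and $\mu$ is irreducible.

\emph{The case $n\geq4$.} We first place a box on top of $K(p,q)$. Let
$$
L(p)=K(p,q)\cup\big([-p,p]\times[-q,q]\times[2,3]\big).
$$
This is a convex polytope. Indeed, it is obtained from \eqref{K} by replacing $z\leq2$ with $z\leq3$ and adding the conditions $|x|\leq p$ and $|y|\leq q$. Seven of its facets are facets of $K(p,q)$ and lie in $\{z\leq2\}$. Its four vertical facets have cone volume $\frac23pq=2\rho$, and its top facet has cone volume $4pq=12\rho$. So the cone volumes and the volume of $L(p)$ are constant multiples of $\rho$.

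Write $n=3k+r$, where $k=\lfloor n/3\rfloor$, and put $m=k+r$. Then $m\geq2$. For $p_1,\ldots,p_k>3$, define $q_j$ and $\rho_j$ as above, let $\Pi=\rho_1\cdots\rho_k$, and let
$$
Q=L(p_1)\times\ldots\times L(p_k)\times[-1,3]^r.
$$
We denote the coordinates of the factor $L(p_j)$ by $x_j,y_j,z_j$, and those of the intervals by $z_{k+1},\ldots,z_m$. A facet of $Q$ is the product of a facet of one factor with all the other factors. So its cone volume is a constant multiple of $\Pi$. Now let
$$
P=Q\cap\{z_1+\ldots+z_m\leq3m-1\}.
$$
The origin is an interior point of $P$. Since $m\geq2$, each facet of $Q$ has relative interior points at which some $z_j$ is zero, and these points lie strictly below the cutting hyperplane. Thus the normals of $P$ are those of $Q$ together with the normal of this hyperplane.

The simplex
$$
\Delta=\{z\in\R^m:z_1,\ldots,z_m\leq3,\ z_1+\ldots+z_m\geq3m-1\}
$$
lies in $[2,3]^m$. Hence, up to the order of the coordinates, the closure of $Q\setminus P$ is $B\times\Delta$, where
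$$
B=\prod_{j=1}^k\big([-p_j,p_j]\times[-q_j,q_j]\big),\qquad V_{2k}(B)=12^k\,\Pi.
$$
We go through the facets of $P$.
\begin{itemize}
\item A facet of $Q$ in $\{x_j=\pm p_j\}$ or in $\{y_j=\pm q_j\}$ loses the cone volume $\frac1{2n}V_{2k}(B)V_m(\Delta)$.
\item A facet of $Q$ in $\{z_j=3\}$ has constant support number, and it loses the product of $B$ with a facet of $\Delta$.
\item Any other facet of $Q$ lies in $\{z_j\leq2\}$ for some $j$. This half-space meets $\Delta$ in one point, and $\dim B\leq n-2$, so the facet loses no area.
\item The new facet has constant support number, and it is the product of $B$ with a facet of $\Delta$.
\end{itemize}
Therefore $V_P=\Pi\,\mu$ for a measure $\mu$ that does not depend on $p_1,\ldots,p_k$, and $\Pi^{-1/n}P\in\Sol(\mu)$.

The resulting map $(3,\infty)^k\to\Sol(\mu)$ is semialgebraic. It is injective, since the ratio of the support numbers in the positive directions of the $x_j$-axis and the $z_j$-axis is $p_j/3$. Injective semialgebraic maps preserve dimension (see \cite[Section 2.8]{BCR}), so $\dim\Sol(\mu)\geq k$. If $p_1\to\infty$ and the other parameters are fixed, then $\Pi^{-1/n}p_1\to\infty$. Thus $\Sol(\mu)$ is unbounded.

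Finally, suppose that the support of $\mu$ lies in the union of two complementary subspaces. The normal of the new facet and the normals of the facets in $\{z_j=3\}$, $j=1,\ldots,m$, form a minimal dependent set. So one of the subspaces contains all the $z_j$-axes. As in the case $n=3$, it then contains all the $x_j$-axes and $y_j$-axes, and it equals $\R^n$. Hence $\mu$ is irreducible.
\end{proof}

The family in $\R^3$ degenerates along an essential subspace, as in \cite{BHZ}. When $p\to\infty$, the support numbers that tend to zero are those of the four normals in the plane $\{x=0\}$. This plane is essential, and by Lemma~\ref{cones} it carries exactly two thirds of the mass of $\mu$. We do not know whether $\Sol(\mu)$ can be infinite when $n\geq3$ and $\mu$ has no essential subspace.

\section{Planar measures with many solutions}\label{secmany}

A side with a small cone volume may be short, or it may pass close to the origin. The insertion of additional normals was used in \cite{BCH} to preserve non-uniqueness. We show that if the masses decrease fast enough, then the two possibilities can be chosen independently for $N-3$ of the sides.

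\begin{proof}[Proof of Theorem~\ref{many}]
We return to the notation of Section~\ref{secprel}. Let $u_0,u_1,u_{N-1}$ be the outer unit normals of a triangle in counterclockwise order, and choose $u_2,\ldots,u_{N-2}$ in counterclockwise order on the arc from $u_1$ to $u_{N-1}$. Any measure with this support is irreducible. For a small $\varepsilon>0$, let
$$
\gamma_i=\varepsilon^{2^i-1},\qquad i=0,\ldots,N-1.
$$
We construct a solution for each of the $2^{N-3}$ sets $A$ with $\{0,1,N-1\}\subset A\subset\{0,\ldots,N-1\}$. Put
$$
(y_i,y_i^*)=\begin{cases}(h_i,\ell_i)&\text{if }i\in A,\\(\ell_i,h_i)&\text{if }i\notin A.\end{cases}
$$
If $r<s$ are consecutive elements of $A$, then the angle from $u_r$ to $u_s$ lies in $(0,\pi)$. So the equations
$$
p_r\cdot u_r=y_r,\qquad p_j-p_{j-1}=y_jv_j\quad(r<j<s),\qquad p_{s-1}\cdot u_s=y_s
$$
determine $p_r,\ldots,p_{s-1}$ as linear functions of $y_r,\ldots,y_s$. The vertex $p_{N-1}$ is determined by $y_{N-1}$ and $y_0$. Thus $y_0,\ldots,y_{N-1}$ are linear coordinates on $\R^N$.

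Let $\sigma(0)=\sigma(N-1)=0$, and for $1\leq i\leq N-2$ let $\sigma(i)$ be the largest element of $A$ below $i$. By the previous paragraph, there are real constants $c_i,c_{ij}$ such that
\begin{equation}\label{triangular}
y_i^*=c_i\,y_{\sigma(i)}+\sum_{j>\sigma(i)}c_{ij}\,y_j.
\end{equation}
We claim that $c_i>0$. To compute $c_i$, let $r=\sigma(i)$, and set $y_r=1$ and all other $y_j=0$. If $r=0$, then $i\in\{0,1,N-1\}$, and $c_i$ is the length of a side of the triangle
$$
\{x\in\R^2:x\cdot u_0\leq1,\ x\cdot u_1\leq0,\ x\cdot u_{N-1}\leq0\}.
$$
If $r>0$, let $s$ be the element of $A$ that follows $r$, so that $r<i\leq s$. Then $p_r=\ldots=p_{s-1}=-\alpha v_s$, where $\alpha=1/\det(u_r,u_s)>0$. For $i<s$ we get $c_i=h_i=\alpha\det(u_i,u_s)>0$. For $i=s$ we have $s\leq N-2$ and $p_s=0$, and so $c_i=\ell_s=\alpha>0$. This proves the claim.

Define integers $b_i$ by $b_0=0$ and $b_i=2^i-1-b_{\sigma(i)}$ for $i\geq1$. By induction, $2^{i-1}\leq b_i\leq2^i-1$ for $i\geq1$, so the $b_i$ are strictly increasing. Substitute $y_i=\varepsilon^{b_i}\eta_i$. By \eqref{triangular}, the equations $y_iy_i^*=2\gamma_i$ become
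$$
\eta_i\Big(c_i\,\eta_{\sigma(i)}+\sum_{j>\sigma(i)}c_{ij}\,\varepsilon^{b_j-b_{\sigma(i)}}\eta_j\Big)=2,\qquad i=0,\ldots,N-1.
$$
They are polynomial in $\varepsilon$ and $\eta$. At $\varepsilon=0$ they read $c_0\eta_0^2=2$ and $c_i\eta_i\eta_{\sigma(i)}=2$ for $i\geq1$, where $\sigma(i)<i$. This system has a positive solution, at which its Jacobian matrix is triangular with positive diagonal entries. By the implicit function theorem, the solution persists for small $\varepsilon>0$. All $y_i$ and $y_i^*$ are then positive, so we obtain a polygon $P_A\in\Sol(\mu)$.

For $i\geq1$, the ratio $y_i/y_i^*$ has order $\varepsilon^{b_i-b_{\sigma(i)}}$ and tends to zero. Hence, if $\varepsilon$ is small enough, then for every $A$ and every $i\geq1$ the polygon $P_A$ satisfies $h_i<\ell_i$ if and only if $i\in A$. Therefore the polygons $P_A$ are distinct.
\end{proof}

\end{document}
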